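\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Sch}{{\mathfrak S}}

\begin{document}

\title{The BFK-gluing formula for hypersurfaces with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the BFK-gluing formula for zeta-determinants of Laplacians, in every dimension, when the cutting hypersurface is an arbitrary union of facets of a triangulation. It may have edges, vertices and junctions, and it may meet the boundary. We also show that the Dirichlet-to-Neumann operator of every curvilinear polyhedron has a heat trace expansion through the constant term, with local coefficients and no logarithms. In dimension two we compute the contribution of a corner to the gluing formula. As an application we find the zeta-determinant of the Dirichlet-to-Neumann operator of every simply connected curvilinear polygon. It is smaller than the perimeter as soon as there is a corner, so such a polygon is never Steklov isospectral to a smooth simply connected surface.
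\end{abstract}

\maketitle

\section{Introduction}

The zeta-determinant of a Laplacian enters the definition of analytic torsion \cite{RS} and the partition function of a free field. It depends on the whole spectrum, and one of the few general ways to study it is to cut the manifold into pieces. Burghelea, Friedlander and Kappeler \cite{BFK} (see also \cite{Ca,Fo}) described the effect of a cut along a smooth closed hypersurface $\cN$. The logarithm of the determinant changes by that of a Dirichlet-to-Neumann operator $R(\lambda)$ on $\cN$, plus a locally computable polynomial $P(\lambda)$. For $\dim\cN=2$, Kirsten and Lee \cite{KL} expressed $P(\lambda)$ and the first heat coefficients of $R(\lambda)$ by curvatures, building on the work of Polterovich and Sher \cite{PS} on the Steklov problem.

These results do not allow one to cut a manifold into simplices, or even to make a second cut across a first one. When $\cN$ has corners, $R(\lambda)$ is no longer a classical pseudodifferential operator on a closed manifold, and the very existence of $\Det R(\lambda)$ is in question. Speciel \cite{Sp} reproved the smooth formula by interpolating between boundary conditions, with the stated aim of finding a method that could extend to corners. Kalvin \cite{Kal} computed the Dirichlet and Neumann determinants of geodesic polygons of constant curvature from a relative formula involving a Fredholm determinant. Steklov eigenvalue asymptotics have been obtained for curvilinear polygons \cite{GMW,LPPS}, for cuboids \cite{GLPS} and for manifolds with smooth edges \cite{Iv}. The problem of expanding the Steklov heat trace of a polyhedron was raised in \cite{GLPS}. In this paper we prove both the gluing formula and the heat trace expansion for all curvilinear polyhedra.

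Let $M$ be a finite simplicial complex which is a combinatorial manifold of dimension $m\ge2$, possibly with boundary. We call an object \emph{piecewise smooth} if it is smooth on each closed $m$-simplex. We give $M$ a piecewise smooth Riemannian metric whose pieces induce the same metric on common faces, and call it a \emph{curvilinear polyhedron}. Any smoothly triangulated compact Riemannian manifold, with or without corners, is an example. Let $\cE\subset M\times{\mathbb C}^r$ be the range of a continuous, piecewise smooth field of orthogonal projections. It carries a piecewise smooth unitary connection $\nabla$ and a piecewise smooth Hermitian endomorphism $E$. Finally, let $\cN\neq\emptyset$ and $\cD$ be any two unions of closed $(m-1)$-simplices with no $(m-1)$-simplex in common. We write $\gamma u=u|_{\cN}$ and put
\[
V=\{u\in H^1(M,\cE): u|_{\cD}=0\},\quad
q(u)=\int_M |\nabla u|^2-\langle Eu,u\rangle,\quad
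b(u)=\int_{\cN}|u|^2 .
\]
We assume that $q\geq0$ on $V$. Let $\Delta_\mu$ be the operator of the form $q+\mu b$ on $V$, and let $\Delta_\infty$ be the operator of $q$ on $V\cap\ker\gamma$. Thus $\Delta_0$ is the Laplacian of $M$, and $\Delta_\infty$ is the Laplacian of the cut manifold with the Dirichlet condition on $\cN$. The Dirichlet-to-Neumann operator is the self-adjoint operator in $L^2(\cN,\cE)$ with quadratic form
\[
\langle R(\lambda)f,f\rangle=\min\{q(u)+\lambda\|u\|^2: u\in V,\ \gamma u=f\}.
\]
It sends $f$ to the sum of the outward normal derivatives of the minimizer. It is defined for $\lambda>0$, and also for $\lambda=0$ if $\Delta_\infty$ is invertible. Regarding the resolvent as a map $V^*\to V$, we have
\begin{equation}\label{E:1.1}
(R(\lambda)+\mu)^{-1}=\gamma(\Delta_\mu+\lambda)^{-1}\gamma^* .
\end{equation}
The setting of \cite{KL} is the case where $\cD=\partial M$ and $\cN$ is smooth, closed and interior. If $\cD=\emptyset$, $\cN=\partial M$ and the Laplacian is the scalar one, then $\Lambda:=R(0)$ is the Steklov operator.

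We are going to show in Theorem \ref{T:3.2} that, for some $\epsilon>0$,
\begin{equation}\label{E:1.2}
\Tr e^{-tR(\lambda)}=\sum_{i=0}^{m-1}v_i(\lambda)\,t^{i+1-m}+O(t^{\epsilon}),\qquad t\to0^+ .
\end{equation}
Hence $\Det R(\lambda)$ exists, and we prove that
\begin{equation}\label{E:1.3}
\ln\Det(\Delta_0+\lambda)-\ln\Det(\Delta_\infty+\lambda)=P(\lambda)+\ln\Det R(\lambda).
\end{equation}
Here $v_i$ and $P$ are polynomials whose coefficients are sums of integrals of local densities over the faces of $\cN$ of all dimensions. For $m=2$ we compute $P$ explicitly for piecewise smooth embedded curves (Theorem \ref{T:4.4}). We do not evaluate the densities at junctions or at singular faces in higher dimensions.

For a simply connected curvilinear polygon $\Omega$ with angles $\theta_v\in(0,2\pi)$, these results lead to
\begin{equation}\label{E:1.4}
\begin{gathered}
\Det{}'\Lambda=\vol(\partial\Omega)\,\exp\Big(-\sum_v\beta(\theta_v)\Big),\\
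\beta(\theta)=\frac14\int_0^\infty\frac{\big(\tanh(\pi y/\theta)-\tanh y\big)^2}{y\tanh y}\,dy
\end{gathered}
\end{equation}
(Theorem \ref{T:5.2}), where the prime means that zero eigenvalues are omitted. The smooth case is due to Edward and Wu \cite{EW} and to Guillarmou and Guillop\'e \cite{GG}. Since $\beta(\theta)>0$ for $\theta\ne\pi$, the Steklov spectrum detects the presence of corners among simply connected surfaces. The asymptotics of \cite{LPPS} cannot decide this, because corners of angle $\pi/(2j+1)$ may leave no trace in them. Triangles and convex quadrilaterals were distinguished from smooth simply connected plane domains in \cite{DGMRV}.

The proof of (\ref{E:1.2}) and (\ref{E:1.3}) uses no symbols and no description of solutions near the corners. As in \cite{Sp}, we pass through a family of Robin-type operators, here $\Delta_\mu$. In Section 2 we expand $\Tr(\Delta_\mu+\lambda)^{-k}$ for $\lambda\to\infty$, uniformly up to $\mu=\infty$. In Section 3 an identity which exchanges the roles of $\lambda$ and $\mu$ transfers this expansion to $R(\lambda)$. Sections 4 and 5 treat surfaces.

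\section{The asymptotic expansion of $\Tr(\Delta_\mu+\lambda)^{-k}$ for $\lambda\to\infty$}

Throughout the paper $k=2m$. The positive constants $c$, $C$ may change from line to line, and the exponent $\epsilon\in(0,\frac12]$ will be decreased finitely many times. We denote the Schatten classes by $\Sch_p$, and we often use
\begin{equation}\label{E:2.1}
\|T\|_{\Sch_1}\le\|T\|^{1/4}\,\|T\|_{\Sch_{3/4}}^{3/4}.
\end{equation}
For a small $z_0>0$ let $\cZ=\{|z|<z_0\}\cup\{z\neq0:|\arg z|<4\pi/5\}$, and put
\[
G_z=(1+h^2\Delta_{z/h})^{-1},\qquad z\in\cZ\cup\{\infty\}.
\]
We are going to expand $\Tr(\phi\, G_z^k)$ for $h\to0^+$, uniformly in $z$, where $\phi$ is a piecewise smooth endomorphism of $\cE$. For heat trace expansions on curvilinear polygons with a fixed boundary condition, see \cite{LS,NRS}.

\subsection{The model problems}
We add to $\cE$ its orthogonal complement, with any unitary connection, and extend $E$ and $\phi$ by zero. So we may assume that $\cE=M\times{\mathbb C}^r$. We pass to the barycentric subdivision and label each vertex by the dimension of the simplex whose barycenter it is. The labels identify every $m$-simplex with one simplex $X\subset\R^m$, with vertices $e_0,\dots,e_m$ and barycentric coordinates $\ell_0,\dots,\ell_m$. Two adjacent simplices are glued by the identity map of a facet $\{\ell_i=0\}$.

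A section is now a vector-valued function on $X$, with one block of components for each $m$-simplex. Continuity and the Dirichlet condition say that its trace on $\{\ell_i=0\}$ takes values in a constant subspace $W_i$. For $z=\infty$ we include in $W_i$ the Dirichlet condition on $\cN$. The $L^2$ inner product is $(u,v)=\int_X\langle\rho u,v\rangle dx$, and
\begin{gather*}
h^2q(u,v)+(u,v)=\int_X\big\langle{\bf c}(x,h)(u,h\partial u),(v,h\partial v)\big\rangle dx,\\
b(u,v)=\sum_i\int_{X\cap\{\ell_i=0\}}\langle b_iu,v\rangle .
\end{gather*}
All these matrices are block diagonal. The matrix ${\bf c}$ is a polynomial in $h$, and it is positive for $|h|\le h_0$ if $h_0\le1$ is small. The blocks of $b_i$ are positive for the facets in $\cN$ and zero for the others. We extend ${\bf c},\rho,b_i,\phi$ to $x\in\R^m$ with bounded derivatives, keeping these properties uniformly.

Let $a\in(\R\cup\{+\infty\})^{m+1}$ satisfy $\sum a_i\ge1$, and put
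\[
O_a=\{y\in\R^m: d\ell_i(y)+a_i>0\ \text{ for all } i\}.
\]
This is a translate of one of finitely many cones, or of $X$ dilated by $\sum a_i$. Let $V_a$ be the space of $u\in H^1(O_a)$ whose trace on the $i$-th facet $\partial_iO_a$ lies in $W_i$ for each finite $a_i$. For $x\in\R^m$ and $|h|\le h_0$ we consider on $V_a$ the form
\[
Q(u,v)=\int_{O_a}\big\langle{\bf c}(x+hy,h)(u,\partial u),(v,\partial v)\big\rangle dy
+z\sum_i\int_{\partial_iO_a}\langle b_i(x+hy)u,v\rangle ,
\]
without the last term if $z=\infty$. We view $Q$ as a map $V_a\to V_a^*$. Fix $\psi\in C_c^\infty(\R^m)$ with $\int\psi=1$, and put
\[
G=Q^{-1}\rho(x+hy),\qquad K(x,h,a,z)=\Tr\big(\psi(y)\,\phi(x+hy)\,G^k\big).
\]
Let $H$ be the indicator function of $(0,\infty)$.

\begin{lemma}\label{L:2.1}
The following statements hold uniformly in $(x,h,a,z)$.
\begin{enumerate}
\item $K$ is smooth in $(x,h)$ with bounded derivatives, and holomorphic in $z\in\cZ$.
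\item If $\tilde a$ is obtained from $a$ by replacing $a_i$ with $\infty$, then
\[K(x,h,a,z)-H(a_i)K(x,h,\tilde a,z)=O(e^{-c|a_i|}).\]
\item $K(x,h,a,z)-K(x,h,a,\infty)=O((1+|z|)^{-\epsilon})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\|u\|_{\cN}$ be the $L^2$ norm of those traces on which the $b_i$ act. We give $V_a$ the norm $(\|u\|_{H^1}^2+|z|\,\|u\|_{\cN}^2)^{1/2}$, or the $H^1$ norm if $z=\infty$. Then $Q$ is uniformly bounded. For $|\arg z|<4\pi/5$ the form $e^{-i(\arg z)/2}Q$ is uniformly coercive. So is $Q$ for $z=\infty$, and for $|z|<z_0$ by the trace inequality.

We use exponential weights as in \cite{CT}. Let $L^2_\eta$, $V_\eta$, $V^*_\eta$ be the spaces $L^2(O_a)$, $V_a$, $V_a^*$ multiplied by $e^{\eta|y|}$. Conjugation by the weight fixes the boundary term of $Q$ and changes the rest by $O(\eta)$. Hence $Q:V_\eta\to V_\eta^*$ has a uniformly bounded inverse for $0\le\eta\le\eta_0$, with $\eta_0>0$ small. The $(x,h)$-derivatives of the coefficients grow polynomially in $y$. So for $\eta<\eta'$ the map $Q:V_\eta\to V^*_{\eta'}$ is smooth in $(x,h)$ with bounded derivatives. By the resolvent identity the same is true of $Q^{-1}:V_\eta^*\to V_{\eta'}$.

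Divide a unit cube into $n^m$ equal cubes. They meet $O_a$ in convex sets, and the Poincar\'e constant of a convex set is at most $C$ times its diameter. So the $L^2$ norm on the unit cube is at most $Cn^{-1}\|u\|_{H^1}$ on a subspace of codimension $O(n^m)$. Summing over unit cubes, we see that the inclusion $V_\eta\to L^2_{\eta'}$ is uniformly bounded in $\Sch_{m+1}$. Thus $G:L^2_\eta\to L^2_{\eta'}$ is smooth with bounded derivatives in $\Sch_{m+1}$. We increase the weight at each of the $k$ factors, and note that $\psi$ maps $L^2_{\eta_0}$ to $L^2$. It follows that $\psi\phi G^k$ and its derivatives are bounded in $\Sch_{(m+1)/k}\subset\Sch_{3/4}$. Holomorphy in $z$ follows from that of $Q^{-1}$.

(2) If $a_i$ is very negative, both terms vanish. If $a_i$ is large and positive, the two forms $Q$, $\widetilde Q$ agree on $|y|<2T$ with $T=ca_i$. Let $\chi$ be supported in this ball and equal to $1$ on $|y|\le T$, with $|\partial\chi|\le1$. Then
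\begin{equation}\label{E:2.2}
\chi Q^{-1}-\widetilde Q^{-1}\chi=\widetilde Q^{-1}(\widetilde Q\chi-\chi Q)Q^{-1}.
\end{equation}
Every term of $\widetilde Q\chi-\chi Q$ contains $\partial\chi$, so its norm from $V_\eta$ to $\widetilde V^*_{\eta'}$ is $O(e^{-(\eta'-\eta)T})$. By the estimates in (1) and a telescoping sum, $\psi\phi(\chi G^k-\widetilde G^k\chi)$ has trace norm $O(e^{-cT})$. Compressing it to the support of $\psi$ gives (2).

(3) Glue the copies of $O_a$ back together. We obtain a dilate of $M$ with Euclidean simplices, or a disjoint union of tangent cones of $M$. Let $U_\delta$ be the $\delta$-neighborhood of the part corresponding to $\cN$. There is $L\ge2$ such that, for small $\delta$,
\begin{equation}\label{E:2.3}
\|v\|_{U_{2\delta}}^2\le C\big(\delta^2\|\partial v\|^2_{U_{L\delta}}+\delta\|v\|_{\cN}^2\big).
\end{equation}
On the Lipschitz manifold $M$ this follows from the Poincar\'e and trace inequalities on balls of radius comparable to $\delta$ centered on $\cN$, because $\cN$ has measure at least $c\delta^{m-1}$ in each of them. It passes to the models by scaling.

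Let $\|f\|_{L^2}\le1$, and let $u$ and $u_z$ be the functions $Gf$ for the parameters $\infty$ and $z$. We estimate $e(\delta)=\|u\|^2_{H^1(U_\delta)}$ by the hole-filling method (cf. \cite{Da,Wi}). Let $\chi$ equal $1$ on $U_\delta$ and $0$ outside $U_{2\delta}$, with $0\le\chi\le1$ and $|\partial\chi|\le1/\delta$. Testing the equation for $u$ with $\chi u$ and using (\ref{E:2.3}), we get
\[
e(\delta)\le C\,e(L\delta)^{1/2}\Big\{\big(e(L\delta)-e(\delta)\big)^{1/2}+\delta\Big\}.
\]
Young's inequality gives $e(\delta)\le\vartheta e(L\delta)+\delta^2$ with a uniform $\vartheta<1$, and iteration gives $e(\delta)\le C\delta^{2\epsilon}$.

Now let $Q$ and $V_a$ belong to the finite parameter $z$, and let $v\in V_a$. Both $u$ and $(1-\chi)v$ vanish on $\cN$. Hence, by (\ref{E:2.3}),
\[
|Q(u-u_z,v)|=\Big|Q(u,\chi v)-\int\langle\rho f,\chi v\rangle\Big|
\le C\delta^\epsilon\big(\|v\|_{H^1}+\delta^{-1/2}\|v\|_{\cN}\big).
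\]
For large $|z|$ we take $\delta=1/|z|$. Coercivity then gives
\begin{equation}\label{E:2.4}
\|u-u_z\|_{L^2}\le C(1+|z|)^{-\epsilon}.
\end{equation}
Together with (\ref{E:2.1}) and the $\Sch_{3/4}$ bound in (1), this proves (3).
\end{proof}

\subsection{The uniform expansion}
For $0<h\le h_0$ the substitution $y\mapsto x+hy$ identifies the model with $a=\ell(x)/h$ and the problem on $M$. Since $\int\psi=1$,
\begin{equation}\label{E:2.5}
h^m\Tr(\phi\, G_z^k)=\int_{\R^m}K(x,h,\ell(x)/h,z)\,dx .
\end{equation}
For $J\subset\{0,\dots,m\}$ let $a^J$ be $a$ with the entries outside $J$ replaced by $\infty$. We put
\[
K_I(x,h,a,z)=\sum_{J\subset I}(-1)^{|I\setminus J|}K(x,h,a^J,z)\prod_{i\in I\setminus J}H(a_i).
\]
Then $K=\sum_IK_I\prod_{i\notin I}H(a_i)$, and $K_I$ depends on $a$ only through $a_I=(a_i)_{i\in I}$. Choose $i\in I$ with $|a_i|$ largest and pair $J$ with $J\cup\{i\}$. Lemma \ref{L:2.1}(2) gives $K_I=O(e^{-c|a_I|})$. If a function $f$ on $\R^m\times[-h_0,h_0]$ has bounded derivatives, then each derivative is $O(\sup|f|^{1/2})$ by the Landau--Kolmogorov inequality. So, with smaller $c$ and $\epsilon$, Lemma \ref{L:2.1} gives for every $\alpha$
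\begin{equation}\label{E:2.6}
\partial_{x,h}^\alpha K_I=O(e^{-c|a_I|}),\qquad
\partial_{x,h}^\alpha\big(K_I-K_I|_{z=\infty}\big)=O\big(e^{-c|a_I|}(1+|z|)^{-\epsilon}\big).
\end{equation}

The set $I=\{0,\dots,m\}$ contributes $O(e^{-c/h})$ to (\ref{E:2.5}), because $|\ell(x)|\ge c(1+|x|)$. For any other $I$, let $X_I$ be the face of $X$ on which $\ell_i=0$ for $i\in I$. We put $\Sigma=\sum_{i\in I}a_i$ and parametrize the set $\{\ell_j>0\text{ for }j\notin I\}$ by
\[
x=(1-h\Sigma)x'+h\sum_{i\in I}a_ie_i,\qquad x'\in X_I,\quad h\Sigma<1 .
\]
With a suitable normalization of $dx'$, the contribution of $I$ is
\[
h^{|I|}\int_{X_I}\int_{h\Sigma<1}(1-h\Sigma)^{m-|I|}K_I(x,h,a,z)\,da_I\,dx' .
\]
By (\ref{E:2.6}), dropping the condition $h\Sigma<1$ costs $O(e^{-c/h})$. The resulting integral is smooth in $h$, and we apply Taylor's formula at $h=0$. If we first subtract the value at $z=\infty$, then all coefficients and errors gain the factor $(1+|z|)^{-\epsilon}$.

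A derivative of $K_I$ of order $n$ at $(x',0)$ involves only the jets of ${\bf c},\rho,b_i,\phi$ at $x'$, with at most $n$ derivatives in each term. Moreover, $K_I$ is a sum over the simplices $F$ of $M$ which correspond to $X_I$. The summand of $F$ involves only the $m$-simplices containing $F$, and it is independent of $z$ unless $F\subset\cN$. We have proved the following result.

\begin{theorem}\label{T:2.2}
There is $\epsilon>0$ such that for every $n$, uniformly for $0<h\le h_0$ and $z\in\cZ$,
\begin{align*}
h^m\Tr(\phi\, G_\infty^k)&=\sum_{0\le j<n}A_j(\phi)h^j+O(h^n),\\
h^m\Tr\big(\phi\,(G_z^k-G_\infty^k)\big)&=\sum_{1\le j<n}B_j(z;\phi)h^j+O\big(h^n(1+|z|)^{-\epsilon}\big).
\end{align*}
Here $B_j(z;\phi)$ is a sum of integrals over the faces $F\subset\cN$ whose codimension in $M$ is at most $j$. The integrand at a point depends only on the jets of the data and of $\phi$ at that point, with at most $j-\operatorname{codim}F$ derivatives in each term. It is holomorphic and $O((1+|z|)^{-\epsilon})$ on $\cZ$. All estimates are locally uniform in the data for the piecewise $C^\infty$ topology.
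\end{theorem}

We will also compare problems on different spaces.

\begin{lemma}\label{L:2.3}
Suppose that two problems are isomorphic near a compact set $Y$, not necessarily respecting the triangulations. One of them may be an infinite flat sector or plane, with $\cN$ and $\cD$ finite unions of rays from the vertex. Let $z\in[0,\infty]$, and let $\phi$ be bounded and supported in $Y$. Then the two values of $\Tr(\phi\, G_z^k)$ differ by $O(e^{-c/h})$. For finite $z$ the same is true of $\Tr\big(\phi\,(hR(h^{-2})+z)^{-k}\big)$.
\end{lemma}

\begin{proof}
Dilate by $1/h$ and repeat the proof of Lemma \ref{L:2.1}(2), with $|y|$ replaced by the distance to $Y$ and $T=c/h$. The Schatten norms are now bounded by a power of $1/h$, which the exponential absorbs. By (\ref{E:1.1}), the operator $(hR(h^{-2})+z)^{-1}$ becomes $\gamma Q^{-1}\gamma^*$. The trace map on a unit cell factors through $H^{1/2}$, so its singular values are $O(j^{-1/(2m-2)})$. Hence $\gamma:V_\eta\to L^2_{\eta'}(\cN)$ belongs to $\Sch_k$, and the same argument applies.
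\end{proof}

\section{The heat trace expansion of $e^{-tR(\lambda)}$ and the gluing formula}

We put $B_j(z)=B_j(z;\operatorname{Id})$, $n_j=(m-j)/2$ and
\[
\Phi(\tau,\mu)=\Tr(\Delta_\mu+\tau)^{-k}-\Tr(\Delta_\infty+\tau)^{-k}.
\]
For $\tau\ge\tau_0:=h_0^{-2}$ and $\mu\in\sqrt\tau\,\cZ$, Theorem \ref{T:2.2} says that
\begin{equation}\label{E:3.1}
\begin{gathered}
\tau^k\Phi(\tau,\mu)=\sum_{j=1}^m\tau^{n_j}B_j(\mu/\sqrt\tau)+r(\tau,\mu),\\
|r(\tau,\mu)|\le C\tau^{-1/2}(1+|\mu|/\sqrt\tau)^{-\epsilon}\le C\tau^{-1/4}(1+|\mu|)^{-\epsilon}.
\end{gathered}
\end{equation}
To reach smaller $\tau$, let $D_\tau=(\Delta_\mu+\tau)^{-1}-(\Delta_\infty+\tau)^{-1}$. Then
\[
D_\tau=\big(1+(\tau_0-\tau)(\Delta_\mu+\tau)^{-1}\big)D_{\tau_0}\big(1+(\tau_0-\tau)(\Delta_\infty+\tau)^{-1}\big),
\]
and $\|D_{\tau_0}\|=O((1+|\mu|)^{-\epsilon})$ by (\ref{E:2.4}). With (\ref{E:2.1}) this gives, for bounded $\tau$,
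\begin{equation}\label{E:3.2}
\Phi(\tau,\mu)=O((1+|\mu|)^{-\epsilon})
\end{equation}
as long as both resolvents are uniformly bounded from $L^2$ to $V$. Consequently (\ref{E:3.1}) holds for all $\tau\ge\lambda$, for any fixed $\lambda>0$. Only $C$ and $z_0$ depend on $\lambda$.

By (\ref{E:1.1}) and the bound on the singular values of $\gamma$, we have $R(\lambda)^{-1}\in\Sch_p$ for $p>m-1$. The next lemma connects $R(\lambda)$ with $\Phi$. Recall that $k$ is even.

\begin{lemma}\label{L:3.1}
For $\lambda>0$ and $\mu\ge0$ we have $\partial_\lambda^k\Tr(R(\lambda)+\mu)^{-k}=\partial_\mu^k\Phi(\lambda,\mu)$, and
\[
\Tr(R(\lambda)+\mu)^{-k}=\frac1{\Gamma(k)}\int_\lambda^\infty(\tau-\lambda)^{k-1}\,\partial_\mu^k\Phi(\tau,\mu)\,d\tau .
\]
\end{lemma}

\begin{proof}
Give $V$ the inner product $q+\lambda(\cdot,\cdot)+\mu b$. Let ${\sf X},{\sf Y}\in\Sch_k$ be the operators on $V$ which represent $(\cdot,\cdot)$ and $b$. For small $t$,
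\begin{align*}
\Tr(\Delta_{\mu-t}+\lambda)^{-k}&=\Tr\big((1-t{\sf Y})^{-1}{\sf X}\big)^k,\\
\Tr(R(\lambda-t)+\mu)^{-k}&=\Tr\big((1-t{\sf X})^{-1}{\sf Y}\big)^k .
\end{align*}
Consider all words with $k$ letters ${\sf X}$ and $k$ letters ${\sf Y}$. The coefficient of $t^k$ is the sum of the traces of the words ending in ${\sf X}$ in the first line, and of those ending in ${\sf Y}$ in the second. By cyclicity, each is half of the sum over all words. This proves the first identity.

By (\ref{E:3.1}) and Cauchy's estimate, $\partial_\mu^k\Phi=O(\tau^{n_1-3k/2})$. So the integral converges and tends to $0$ as $\lambda\to\infty$. The left hand side also tends to $0$, because $R(\lambda)^{-1}$ decreases with $\lambda$, and its norm is $O(\lambda^{-1/2})$ by the inequality $b(u)\le C\|u\|_{H^1}\|u\|$. The two sides have the same $k$-th derivative, and hence they are equal.
\end{proof}

For a function $f$ which is holomorphic and $O((1+|z|)^{-\epsilon})$ on $\cZ$, we put
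\[
\cM f(s)=\frac1{\Gamma(k-s)}\int_0^\infty z^{k-s-1}f^{(k)}(z)\,dz .
\]
Cauchy's estimate gives $f^{(k)}=O((1+|z|)^{-k-\epsilon})$ for $|\arg z|\le3\pi/4$. So $\cM f$ is holomorphic for $-\epsilon<\re s<k$. Rotating the ray to $\arg z=\pm3\pi/4$ and using Stirling's formula, we see that $\cM f$ decays exponentially as $|\im s|\to\infty$, uniformly in closed substrips. We also have $\cM f(0)=f(0)$, and $\cM[f(a\,\cdot)](s)=a^s\cM f(s)$ for $a>0$. We define
\begin{equation}\label{E:3.3}
g_j(s)=\frac{\Gamma(k)\,\cM B_j(s)}{\Gamma(k-n_j+s/2)},\qquad 1\le j\le m .
\end{equation}
By Theorem \ref{T:2.2} we may apply $\cM$ under the integrals which define $B_j$. Hence $g_j(s)$ is again a sum of integrals of local densities.

We now use the elementary formulas
\begin{gather*}
\int_0^\infty\frac{\mu^{k-s-1}\,d\mu}{(\sigma+\mu)^{k}}=\frac{\Gamma(s)\Gamma(k-s)}{\Gamma(k)}\,\sigma^{-s},\\
\int_\lambda^\infty(\tau-\lambda)^{\alpha-1}\tau^{-\alpha'}d\tau=\frac{\Gamma(\alpha)\Gamma(\alpha'-\alpha)}{\Gamma(\alpha')}\,\lambda^{\alpha-\alpha'}.
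\end{gather*}
Let $\zeta_{\rm rel}=\zeta_{\Delta_0+\lambda}-\zeta_{\Delta_\infty+\lambda}$. For $m-1<\re s<k$, Lemma \ref{L:3.1} and (\ref{E:3.1}) give
\begin{align}
\Gamma(s)\zeta_{R(\lambda)}(s)&=\sum_{j=1}^mg_j(s)\,\Gamma\Big(\frac s2-n_j\Big)\lambda^{n_j-s/2}+\rho_1(s),\label{E:3.4}\\
\Gamma(s)\zeta_{\rm rel}(s)&=\sum_{j=1}^mg_j(0)\,\Gamma(s-n_j)\,\lambda^{n_j-s}+\rho_2(s),\label{E:3.5}
\end{align}
where all integrals converge absolutely and
\begin{align*}
\rho_1(s)&=\int_\lambda^\infty(\tau-\lambda)^{k-1}\tau^{-k}\,\cM[r(\tau,\cdot)](s)\,d\tau,\\
\rho_2(s)&=\frac{\Gamma(k)}{\Gamma(k-s)}\int_\lambda^\infty(\tau-\lambda)^{k-s-1}\tau^{-k}\,r(\tau,0)\,d\tau .
\end{align*}
By (\ref{E:3.1}), both remainders are holomorphic for $-\epsilon<\re s<k$, and $\rho_1$ decays exponentially in closed substrips. The computation leading to (\ref{E:3.5}), applied to the first expansion in Theorem \ref{T:2.2}, also shows that $\zeta_{\Delta_\infty+\lambda}$ and $\zeta_{\Delta_0+\lambda}$ are separately regular at $0$.

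The remainders contain all the global information, and $\cM f(0)=f(0)$ shows that
\[
\rho_1(0)=\rho_2(0).
\]
If $n_j$ is not an integer, the $j$-th terms of (\ref{E:3.4}) and (\ref{E:3.5}) are also regular and equal at $s=0$. If $n_j=n$ is an integer, write $\Gamma(s-n)\lambda^{n-s}=c_n/s+d_n+O(s)$, where $c_n=(-\lambda)^n/n!$. Up to $O(s)$, the two terms are then
\[
\frac{2c_ng_j(0)}{s}+2c_ng_j'(0)+d_ng_j(0)\qquad\text{and}\qquad\frac{c_ng_j(0)}s+d_ng_j(0).
\]
We have $1/\Gamma(s)=s+\gamma_Es^2+\cdots$, where $\gamma_E$ is Euler's constant. Therefore $\zeta_{R(\lambda)}(0)=2\zeta_{\rm rel}(0)$, and $\zeta'_{R(\lambda)}(0)-\zeta_{\rm rel}'(0)$ is equal to
\begin{equation}\label{E:3.6}
P(\lambda)=\sum_{0\le n\le(m-1)/2}\frac{(-\lambda)^n}{n!}\Big(2g_{m-2n}'(0)+\gamma_E\,g_{m-2n}(0)\Big).
\end{equation}

Next, $\Gamma(s/2-n_j)/\Gamma(k-n_j+s/2)$ is a rational function with simple poles. So (\ref{E:3.4}) has only simple poles in $-\epsilon<\re s<k$, and it decays exponentially in closed substrips. It is the Mellin transform of $\Tr e^{-tR(\lambda)}$. We invert this transform, move the contour to $\re s=-\epsilon/2$ and rename $\epsilon$. The residues give (\ref{E:1.2}) with
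\begin{equation}\label{E:3.7}
v_i(\lambda)=2\sum_{0\le n\le i/2}\frac{(-\lambda)^n}{n!}\,g_{i+1-2n}(m-1-i).
\end{equation}
This proves the main result of the paper.

\begin{theorem}\label{T:3.2}
Let $M$ be a curvilinear polyhedron of dimension $m\ge2$. Let $\cN$, $\cD$ and the Laplacian be as in Section 1, and let $\lambda>0$. Then $\Tr e^{-tR(\lambda)}$ has the expansion (\ref{E:1.2}). The zeta functions of $\Delta_0+\lambda$, $\Delta_\infty+\lambda$ and $R(\lambda)$ extend meromorphically to $\re s>-\epsilon$ and are regular at $0$. They satisfy
\begin{gather*}
\ln\Det(\Delta_0+\lambda)-\ln\Det(\Delta_\infty+\lambda)=P(\lambda)+\ln\Det R(\lambda),\\
v_{m-1}(\lambda)=\zeta_{R(\lambda)}(0)=2\big(\zeta_{\Delta_0+\lambda}(0)-\zeta_{\Delta_\infty+\lambda}(0)\big).
\end{gather*}
The polynomials $P$ and $v_i$ are given by (\ref{E:3.6}) and (\ref{E:3.7}). Their coefficients are sums of integrals over the faces of $\cN$, and the integrands depend only on finite jets of the metric, the connection and $E$.
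\end{theorem}

\begin{corollary}\label{C:3.3}
Suppose that $\Delta_\infty$ is invertible. Then (\ref{E:1.2}) also holds for $\lambda=0$. Let $u_1,\dots,u_l$ be an orthonormal basis of $\ker\Delta_0$, and let ${\mathcal A}=\big(b(u_i,u_j)\big)$. Then
\[
\ln\Det{}'\Delta_0-\ln\Det\Delta_\infty=P(0)-\ln\det{\mathcal A}+\ln\Det{}'R(0).
\]
\end{corollary}

\begin{proof}
The form $q+b$ is now coercive on $V$. So (\ref{E:3.2}) holds uniformly for $0<\tau\le k$, $|\mu|\ge\frac12$ and $|\arg\mu|<4\pi/5$. Let $L_1,\dots,L_k$ be the Lagrange polynomials for the nodes $1,\dots,k$. We continue the first identity of Lemma \ref{L:3.1} analytically in $\mu$ and use Cauchy's estimate to get
\[
\Tr(R(\lambda)+\mu)^{-k}-\sum_iL_i(\lambda)\Tr(R(i)+\mu)^{-k}=O(|\mu|^{-k-\epsilon}),
\]
uniformly for $0<\lambda\le1$, $|\mu|\ge1$ and $|\arg\mu|\le3\pi/4$. For $t\le1$ we integrate this against $\Gamma(k)t^{1-k}e^{t\mu}d\mu/2\pi i$ along the boundary of $\{|\mu|\ge1/t,\ |\arg\mu|\le3\pi/4\}$. The result is
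\[
\Tr e^{-tR(\lambda)}-\sum_iL_i(\lambda)\Tr e^{-tR(i)}=O(t^\epsilon).
\]
Since $\deg v_i<k$, the expansion (\ref{E:1.2}) is uniform for $0<\lambda\le1$.

By (\ref{E:1.1}) with $\mu=1$, the eigenvalues $\sigma_1(\lambda)\le\sigma_2(\lambda)\le\cdots$ of $R(\lambda)$ decrease to those of $R(0)$ as $\lambda\to0$. Exactly $l$ of the limits vanish. Hence (\ref{E:1.2}) holds at $\lambda=0$, and dominated convergence in the Mellin transform gives $\Det R(\lambda)/(\sigma_1\cdots\sigma_l)\to\Det'R(0)$. Let $\Pi$ be the projection onto $\ker\Delta_0$. Then $R(\lambda)^{-1}=\lambda^{-1}\gamma\Pi\gamma^*+O(1)$, so $\sigma_1\cdots\sigma_l\sim\lambda^l/\det{\mathcal A}$. We now let $\lambda\to0$ in (\ref{E:1.3}).
\end{proof}

\noindent
{\it Remark} : (1) The sign of $\ln\det{\mathcal A}$ is opposite to the one printed in (1.11) of \cite{KL}.

\noindent
(2) For a cuboid, the constant terms of the Neumann and Dirichlet heat traces are $2^{-m}$ and $(-2)^{-m}$. So in odd dimensions the Steklov heat trace has the constant term $2^{2-m}$, although all faces are flat.

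\section{The corner contributions on a $2$-dimensional manifold}

From now on $m=2$ and the Laplacian is the scalar one. We take for $M$ a compact domain in a smooth Riemannian surface, bounded by finitely many smooth arcs which meet at angles in $(0,2\pi)$. We consider two situations. In the \emph{Steklov case}, $\cN=\partial M$ and $\cD=\emptyset$. In the \emph{cutting case}, $\cD=\partial M$, and $\cN$ is a disjoint union of piecewise smooth simple closed curves in the interior and of piecewise smooth simple arcs which meet $\partial M$ exactly at their endpoints. All angles are assumed to be positive. There are three kinds of vertices:
\begin{enumerate}
\item[(a)] a corner of $\partial M$ with angle $\theta$, in the Steklov case;
\item[(b)] an interior corner of $\cN$ with angles $\theta$ and $\theta'=2\pi-\theta$;
\item[(c)] an endpoint of $\cN$, making the angles $\theta_1$ and $\theta_2$ with $\partial M$.
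\end{enumerate}
The polynomial $P$ is now a constant. By (\ref{E:3.6}) and (\ref{E:3.7}),
\begin{equation}\label{E:4.1}
P=Z'(0),\qquad v_1=Z(0),\qquad\text{where}\quad Z(s)=\frac{\Gamma(s/2)}{\Gamma(s)}\,g_2(s).
\end{equation}

\begin{lemma}\label{L:4.1}
In each of the two cases, $B_1(z)$ is a universal multiple of $\vol(\cN)$, and
\[
B_2(z)=c(z)\int_{\cN}\kappa+\sum_vB_v(z).
\]
Here $\kappa$ is the geodesic curvature, and $c(z)$ is universal and vanishes in the cutting case. The term $B_v$ depends only on the kind of the vertex $v$ and on its angles. It vanishes for $\theta=\pi$ in (a) and (b).
\end{lemma}

\begin{proof}
Let $\phi$ be a smooth function. By Theorem \ref{T:2.2}, $B_2(z;\phi)$ is a sum of terms $\int(e\phi+\xi\phi)$ over edges and $e_v\phi(v)$ over vertices. The vector field $\xi$ and the numbers $e_v$ contain no derivative of the metric, and $e$ is affine in the first derivatives. Integrating by parts along the edges, we make $\xi$ normal and keep these properties. The coefficients are then uniquely determined by the functional $B_2(z;\cdot)$. By Lemma \ref{L:2.3} they are local isometry invariants, independent of the triangulation.

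Computing in boundary normal coordinates gives $e=c_0(z)+c(z)\kappa$. Since $B_2$ is invariant under dilations, $c_0=0$. On an interior arc, exchanging the two sides reverses $\kappa$, so $c=0$ there. The number $e_v$ is unchanged if we freeze the metric near $v$ in each triangle. So it equals its value for flat sectors with the same angles. If these form a half-plane, or a plane cut along a line, then $v$ need not be a vertex of the triangulation, and $e_v=0$. The claim about $B_1$ follows in the same way.
\end{proof}

Let $Z_v(s)$ be obtained from $B_v$ as $Z(s)$ is obtained from $B_2$. We are going to compute $Z_v(0)$ and $Z_v'(0)$.

\subsection{The Dirichlet-to-Neumann operator of a flat corner}
Let $R_v$ be the operator $R(1)$ of the infinite flat configuration with the angles of $v$, and let $S_v=R_v^{-1}$. We define a number $c_v$ and functions $p_\pm(\nu)$ by
\[
\begin{array}{llll}
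\text{(a)}& c_v=1,& p_+=\nu\tanh\frac{\theta\nu}2,& p_-=\nu\coth\frac{\theta\nu}2,\\[3pt]
\text{(b)}& c_v=2,& p_+=\nu\big(\tanh\frac{\theta\nu}2+\tanh\frac{\theta'\nu}2\big),& p_-=\nu\big(\coth\frac{\theta\nu}2+\coth\frac{\theta'\nu}2\big),\\[3pt]
\text{(c)}& c_v=2,& & p_-=\nu(\coth\theta_1\nu+\coth\theta_2\nu),
\end{array}
\]
and we put
\begin{equation}\label{E:4.2}
\omega_+(\nu)=\ln\frac{c_v\,\nu\tanh(\pi\nu/2)}{p_+(\nu)},\qquad
\omega_-(\nu)=\ln\frac{c_v\,\nu\coth(\pi\nu/2)}{p_-(\nu)} .
\end{equation}
These are real even Schwartz functions. In (c), all terms with the index $+$ are omitted. Let $L^2_\pm$ be the even and odd parts of $L^2(\R)$, and put $D=-i\,d/dx$ and $w(x)=1/\cosh x$.

\begin{lemma}\label{L:4.2}
A unitary map independent of the angles transforms $S_v$ into the direct sum of the operators $c_v^{-1}w^{1/2}e^{\omega_\pm(D)}w^{1/2}$ on $L^2_\pm$.
\end{lemma}

\begin{proof}
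Let $\cK$ be the positive square root of $-(r\partial_r)^2+r^2$ on $L^2(\R_+,dr/r)$. In polar coordinates $(r,\varphi)$, the energy $\int|\nabla u|^2+|u|^2$ equals $\int(\|\partial_\varphi u\|^2+\|\cK u\|^2)\,d\varphi$. In (a) and (b) we split the data on the two rays into even and odd parts. Solving $\partial_\varphi^2u=\cK^2u$ in each sector shows that the form of $R_v$ on each part is $\langle p_\pm(\cK)f,f\rangle_{dr/r}$ for $f\in C_c^\infty(0,\infty)$. These $f$ are a form core for $R_v$, because a point has capacity zero. They are also a form core for $p_\pm(\cK)$, being a core for $\cK^2$. By duality, $\langle S_vg,g\rangle_{dr}=\|p_\pm(\cK)^{-1/2}rg\|^2_{dr/r}$ for $g\in C_c^\infty(0,\infty)$.

The Kontorovich--Lebedev transform \cite[10.43(v)]{DLMF} diagonalizes $\cK$ by means of the Bessel functions $K_{i\nu}$. It gives
\[
\langle S_vg,g\rangle=\frac2{\pi^2}\int_0^\infty\frac{\nu\sinh\pi\nu}{p_\pm(\nu)}\Big|\int_0^\infty g(r)K_{i\nu}(r)\,dr\Big|^2d\nu .
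\]
By \cite[10.32.7]{DLMF},
\begin{align*}
\cosh(\pi\nu/2)K_{i\nu}(r)&=\int_0^\infty\cos(r\sinh x)\cos\nu x\,dx,\\
\sinh(\pi\nu/2)K_{i\nu}(r)&=\int_0^\infty\sin(r\sinh x)\sin\nu x\,dx .
\end{align*}
Let $F_+$ and $F_-$ be the unitary cosine and sine transforms, and put $u(x)=(F_\pm g)(\sinh x)$. Then
\[
\langle S_vg,g\rangle=c_v^{-1}\int_0^\infty e^{\omega_\pm(\nu)}|F_\pm u(\nu)|^2d\nu .
\]
The map $g\mapsto w^{-1/2}u$ is unitary onto $L^2(\R_+)\cong L_\pm^2$, which proves the lemma.
\end{proof}

\subsection{The asymptotics of a Fredholm determinant}
For a real even Schwartz function $\omega$ we put
\[
\check\omega(y)=\frac1{2\pi}\int_\R\omega(\nu)e^{i\nu y}d\nu,\qquad
\cF(\omega)=\frac12\int_0^\infty y\coth\frac y2\;\check\omega(y)^2\,dy .
\]
The next lemma is a version of Kac's formula \cite{Kac} in which the interval is replaced by a Fermi cutoff. Its quadratic term is the one predicted by bosonization for free fermions at positive temperature. We give a direct proof.

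\begin{lemma}\label{L:4.3}
Let $p(x)=(1+2e^{-T}\cosh x)^{-1}$. For $T\to\infty$,
\[
\ln\det{}_{L^2_\pm}\big(1+(e^{\omega(D)}-1)p\big)=\check\omega(0)\,T\pm\frac{\omega(0)}4+\cF(\omega)+o(1).
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$ let $\Theta=e^{t\omega(D)}$ and $Y_p=(1+(\Theta-1)p)^{-1}$. The operators $Y_p$ are bounded uniformly over all functions $0\le p\le1$, because $1+p^{1/2}(\Theta-1)p^{1/2}\ge e^{-\sup|\omega|}$. Let $\Tr_\pm$ be the trace on $L_\pm^2$. The logarithm of the determinant is $\int_0^1\Tr_\pm(\omega(D)\Theta pY_p)\,dt$, and
\[
\Theta pY_p=p+(1-p)(\Theta-1)pY_p .
\]
The first summand contributes
\[
\frac12\int_\R\big(\check\omega(0)\pm\check\omega(2x)\big)p(x)\,dx=\check\omega(0)T\pm\frac{\omega(0)}4+o(1).
\]

Choose a smooth $\chi$ with $\chi(x)+\chi(-x)=1$ and $\chi=1$ for $x\ge1$. Let $J$ be the reflection $x\mapsto-x$. The second summand contributes $\Tr X_T\pm\Tr(JX_T)$, where
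\[
X_T=\omega(D)\chi(1-p)(\Theta-1)pY_p .
\]
We translate by $T$. Then $p(x+T)\to f(x):=(1+e^x)^{-1}$. The functions $p(x+T)$ and $(\chi(1-p))(x+T)$ are $O(\min(1,e^{-x}))$ and $O(\min(1,e^x))$ respectively, with all derivatives and uniformly in $T$. So the translated kernel of $\chi(1-p)(\Theta-1)p$ converges in the Schwartz space. The translates of $Y_p$ and $Y_p^*$ converge strongly, and those of $J$ tend weakly to $0$. Hence $\Tr(JX_T)\to0$ and
\[
\Tr X_T\longrightarrow\Tr\big(\omega(D)(\Theta fY_f-f)\big),
\]
boundedly in $t$.

To evaluate the limit we put
\[
\eta(\nu)=\int_\R\check\omega(y)\,\frac{e^{-i\nu y}-1}{1-e^{-y}}\,dy,\qquad U=e^{t\eta(D)}.
\]
The function $\eta$ is bounded and continuous on $-1\le\im\nu\le0$ and holomorphic inside, and $\eta(\nu)-\eta(\nu-i)=\omega(\nu)$. A shift of the contour gives $e^{-x}U^{-1}=U^{-1}\Theta e^{-x}$ on $C_c^\infty(\R)$. Since $f=e^{-x}(1-f)$, we get $fU^{-1}(1-f)=(1-f)U^{-1}\Theta f$. This is equivalent to
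\[
\Theta fY_f=UfU^{-1}.
\]
Away from $0$, the Fourier transform of $f$ is $i\pi/\sinh\pi\nu$. So in the variable $\nu$ the operator $\omega(D)(UfU^{-1}-f)$ has the kernel
\[
\frac i2\,\omega(\nu)\,\frac{e^{t(\eta(\nu)-\eta(\nu'))}-1}{\sinh\pi(\nu-\nu')},
\]
which is a Schwartz function. Its trace is
\[
\frac{it}{2\pi}\int_\R\omega\,\eta'\,d\nu=t\int_\R\frac{y\,\check\omega(y)^2}{1-e^{-y}}\,dy=2t\,\cF(\omega).
\]
Integration in $t$ completes the proof.
\end{proof}

\subsection{The constant $P$}
We compare $v$ with a reference vertex $o$ of the same kind. It has $\theta=\pi$ in (a) and (b), and $\theta_1=\theta_2=\pi/2$ in (c). Its functions $\omega_\pm$ vanish, so $S_v-S_o$ is of trace class by Lemma \ref{L:4.2}. For $z\ge0$ let
\[
d(z)=\ln\det\big((1+zS_v)(1+zS_o)^{-1}\big).
\]
Lemma \ref{L:4.3} with $T=\ln(2z/c_v)$ gives $d(z)=d_0\ln z+d_1+o(1)$ for $z\to\infty$, where
\begin{equation}\label{E:4.3}
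d_0=\sum_\pm\check\omega_\pm(0),\qquad
d_1=d_0\ln\frac2{c_v}+\sum_\pm\Big(\cF(\omega_\pm)\pm\frac{\omega_\pm(0)}4\Big).
\end{equation}

We next relate $d$ to $Z_v$. By Lemma \ref{L:3.1} and (\ref{E:3.1}), for fixed $z\ge0$,
\begin{equation}\label{E:4.4}
\begin{gathered}
\lambda^{k/2}\Tr\big(R(\lambda)+z\sqrt\lambda\big)^{-k}=\sqrt\lambda\,T_1(z)+T_2(z)+O(\lambda^{-1/2}),\\
T_j(z)=\frac1{\Gamma(k)}\int_1^\infty(\tau-1)^{k-1}\tau^{n_j-3k/2}B_j^{(k)}(z/\sqrt\tau)\,d\tau .
\end{gathered}
\end{equation}
Let $T_v$ be obtained from $B_v$ as $T_2$ is obtained from $B_2$. Then $T_v=O(z^{-k})$, and for $0<s<k$ we have
\begin{equation}\label{E:4.5}
\Gamma(s)\Gamma(k-s)Z_v(s)=\Gamma(k)\int_0^\infty z^{k-s-1}T_v(z)\,dz .
\end{equation}

Take a smooth sphere of revolution which is flat near its poles. Using meridians for the arcs of $\cN$ and $\cD$, we form a problem with exactly two vertices, both like $v$, and another with two vertices like $o$. We subtract their traces (\ref{E:4.4}). Meridians are geodesics of equal length, so by Lemma \ref{L:4.1} the difference tends to $2(T_v-T_o)$.

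We can also compute this limit by Lemma \ref{L:2.3}. Away from the poles the two problems are isomorphic near $\cN$, and near the poles they agree with the flat configurations. Since $S_v-S_o$ is of trace class, we conclude that
\[
T_v(z)-T_o(z)=\Tr\big((R_v+z)^{-k}-(R_o+z)^{-k}\big)=-d^{(k)}(z)/\Gamma(k).
\]
In particular $d^{(k)}=O(z^{-k})$. Interpolation on $[z,2z]$ then gives $d^{(i)}=O(z^{-i}\ln z)$ for $i\le k$ and large $z$. Also $d(0)=0$. So for $0<s<1$ we may integrate by parts $k$ times in (\ref{E:4.5}), and we get
\begin{equation}\label{E:4.6}
Z_v(s)-Z_o(s)=\frac{s\sin\pi s}{\pi}\int_0^\infty z^{-s-1}d(z)\,dz=d_0+d_1s+o(s),\qquad s\to0^+ .
\end{equation}

In (a) and (b) we have $Z_o=0$. For (c), cut the rectangle $[-1,1]\times[0,\pi]$ along $\{0\}\times[0,\pi]$. The eigenvalues of $R(\lambda)$ are $2\sqrt{\lambda+j^2}\coth\sqrt{\lambda+j^2}$ with $j\ge1$, so
\[
\ln\Det R(\lambda)=\tfrac\pi2\sqrt\lambda-\tfrac14\ln\lambda-\tfrac12\ln2+o(1),\qquad\lambda\to\infty.
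\]
By (\ref{E:3.5}), the left hand side of (\ref{E:1.3}) has no constant term for $\lambda\to\infty$. Hence $2Z_o'(0)=P=\frac12\ln2$.

In (a) we have $\omega_-=-\omega_+$, so $d_0=0$, and $\omega_+(0)=\ln(\pi/\theta)$. The formula $\int_0^\infty\ln(\coth a\nu)\cos(\nu y)\,d\nu=\frac\pi{2y}\tanh\frac{\pi y}{4a}$ gives
\[
\check\omega_+(y)=\frac1{2y}\Big(\tanh\frac{\pi y}{2\theta}-\tanh\frac y2\Big),\qquad 2\cF(\omega_+)=\beta(\theta).
\]

The coefficient of $\int\kappa$ in the Steklov case can be read off from the unit disc. There the first two terms of the symbol of $R(\lambda)$ are $\alpha_1=\sqrt{\xi^2+\lambda}$ and $\alpha_0=-\lambda/(2\alpha_1^2)$. The smooth theory of \cite{BFK} (see (1.8), (2.20) and the formula for $\pi_j$ in \cite{KL}) gives $P=-\int_\R(\alpha_0/\alpha_1)\,d\xi=1$. Also $v_1=0$, since $\Tr e^{-t\Lambda}=\coth(t/2)$. Combining these facts with (\ref{E:4.1}), (\ref{E:4.3}) and (\ref{E:4.6}), we obtain the following result.

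\begin{theorem}\label{T:4.4}
In the Steklov case we have $v_1=0$ and
\[
P=\frac1{2\pi}\int_{\partial M}\kappa+\sum_v\Big(\frac12\ln\frac\pi{\theta_v}+\beta(\theta_v)\Big).
\]
In the cutting case $P$ is a sum over the vertices. With $\omega_\pm$ as in (\ref{E:4.2}), an interior corner and an endpoint contribute respectively
\[
\cF(\omega_+)+\cF(\omega_-)-\frac14\ln\frac{\theta(2\pi-\theta)}{\pi^2}
\qquad\text{and}\qquad
\cF(\omega_-)+\frac14\ln\frac{\pi(\theta_1+\theta_2)}{2\theta_1\theta_2}.
\]
\end{theorem}

\section{The zeta-determinant of the Steklov operator of a curvilinear polygon}

By a \emph{curvilinear polygon} we mean a domain $\Omega$ as in Section 4 which is homeomorphic to a closed disc. Its metric need not be flat. We write $\Delta_N$ and $\Delta_D$ for its Neumann and Dirichlet Laplacians, and put
\[
I(\Omega)=\ln\frac{\Det'\Lambda}{\vol(\partial\Omega)},\qquad
\cT(\Omega)=\ln\frac{\Det'\Delta_N}{\vol(\Omega)\Det\Delta_D}.
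\]
Corollary \ref{C:3.3} says that
\begin{equation}\label{E:5.1}
\cT(\Omega)=P+I(\Omega).
\end{equation}
By Theorem \ref{T:4.4} we have $\zeta_\Lambda(0)=v_1-1=-1$, so $I$ is invariant under dilations. We will use the theorem of \cite{EW,GG} that $I=0$ for every smooth Riemannian metric on the closed disc.

In normal polar coordinates at a vertex $v$, the polygon is given by $\varphi_1(r)\le\varphi\le\varphi_2(r)$. The map $(r,\varphi)\mapsto\big(r,\pi(\varphi-\varphi_1)/(\varphi_2-\varphi_1)\big)$ onto a half-disc is bi-Lipschitz, and it is smooth away from $v$. We pull back the flat metric by this map and join it to the given metric by a cutoff function. The result is a curvilinear polygon $\Omega^v$ which is smooth at $v$.

\begin{lemma}\label{L:5.1}
Suppose that $\Omega$ and $\widetilde\Omega$ are isometric on a neighborhood of a vertex $v$, and smooth both in the same way inside this neighborhood. Then $I(\Omega)-I(\Omega^v)=I(\widetilde\Omega)-I(\widetilde\Omega^v)$.
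\end{lemma}

\begin{proof}
By Theorem \ref{T:4.4} the corresponding identity holds for $P$. So it suffices to prove it for $\cT$, which we do by the variation argument of Ray and Singer \cite{RS}. Join the metrics of $\Omega$ and $\Omega^v$ by a segment ${\sf g}_t$, $0\le t\le1$, of uniformly equivalent measurable metrics. Let
\[
\Psi_t(\lambda)=\Tr(\Delta_N+\lambda)^{-k}-\Tr(\Delta_D+\lambda)^{-k}
\]
for the metric ${\sf g}_t$. For any quantity $f_t$ we write $[f]=f_1-f_0-\tilde f_1+\tilde f_0$, where the tilde refers to $\widetilde\Omega$. The function $[\Psi]$ is bounded near $\lambda=0$, and it decreases rapidly by Lemma \ref{L:2.3}. Its Mellin transform gives
\begin{equation}\label{E:5.2}
\big[\ln\Det{}'\Delta_N-\ln\Det\Delta_D\big]=-\int_0^\infty\lambda^{k-1}[\Psi](\lambda)\,d\lambda .
\end{equation}

Define $A(u,u')=du+*du'$ on $H^1\oplus H_0^1$, so that $A^*A=\Delta_N\oplus\Delta_D$. A square integrable $1$-form orthogonal to all $*du'$ is closed, and hence exact since $\Omega$ is simply connected. Thus $A$ is onto. So the normalized images under $A$ of the nonconstant Neumann eigenfunctions and of the Dirichlet eigenfunctions form an orthonormal eigenbasis of $AA^*$.

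The $t$-derivative of the area form is $\varrho$ times the area form, and that of the Dirichlet integral is $\int\langle\alpha\,du,du\rangle$. Here $\varrho$ and $\alpha$ are bounded, and supported in a fixed compact subset $Y$ of the common neighborhood. By conformal invariance the symmetric endomorphism $\alpha$ is trace free, so it anticommutes with $*$. First order perturbation theory now gives $\lambda^{k-1}\partial_t\Psi_t=-\partial_\lambda W_t$, where
\[
W_t=\Tr\big(\alpha(1+AA^*/\lambda)^{-k}\big)-\Tr\big(\varrho(1+\Delta_N/\lambda)^{-k}\big)+\Tr\big(\varrho(1+\Delta_D/\lambda)^{-k}\big).
\]
For $\lambda\to0$ only the constant eigenfunction survives, and $W_t\to-\partial_t\ln\vol(\Omega,{\sf g}_t)$.

For $\lambda=h^{-2}\to\infty$ we claim that $W_t-\widetilde W_t\to0$. We have
\[
(1+h^2AA^*)^{-1}=1-hA(1+h^2A^*A)^{-1}hA^* .
\]
The weighted estimate based on (\ref{E:2.2}) requires only bounded measurable coefficients, and the commutator of $A$ with a cutoff function is again supported where that function is not constant. So the compression to $Y$ of each of the three $k$-th powers differs from its counterpart on $\widetilde\Omega$ by $O(e^{-c/h})$ in operator norm. By the min-max principle their $\Sch_{3/4}$ quasinorms are bounded by a power of $1/h$, and (\ref{E:2.1}) proves the claim.

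Both limits are uniform in $t$. Therefore the right hand side of (\ref{E:5.2}) equals $[\ln\vol(\Omega)]$, which means that $[\cT]=0$.
\end{proof}

Put $J_v=I(\Omega)-I(\Omega^v)$. Take for $\widetilde\Omega$ the polygon $\Omega$ with all other vertices smoothed. Then $I(\widetilde\Omega^v)=0$, so $J_v=I(\widetilde\Omega)$, and $J_v$ does not depend on how $v$ is smoothed. By Lemma \ref{L:5.1} it depends only on the germ of $\Omega$ at $v$. It is also unchanged when this germ is dilated.

We claim that $J_v$ depends only on $\theta_v$. Fix a curvilinear polygon $\Omega_\infty$ with a single vertex, near which it is a flat sector of angle $\theta_v$. Dilate the germ at $v$ by a factor $a\to\infty$. In normal coordinates, its metric and its two sides converge smoothly to those of the flat sector. Grafting them into $\Omega_\infty$ with a fixed cutoff function gives polygons $\Omega_a$ with one vertex, and $I(\Omega_a)=J_v$. We straighten the sides by piecewise smooth maps which tend to the identity. Then the $\Omega_a$ are given by metrics on one fixed complex, which converge to that of $\Omega_\infty$ in the piecewise $C^\infty$ topology.

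The eigenvalues converge, and the estimates of Theorem \ref{T:2.2} are uniform. So the coefficients in that theorem converge, and dominated convergence in (\ref{E:3.5}) shows that $\Det(\Delta_N+1)/\Det(\Delta_D+1)$ converges. The passage from $\lambda=1$ to $\lambda=0$ involves only these coefficients, the eigenvalues and the same integrals, so $\cT(\Omega_a)\to\cT(\Omega_\infty)$. The constants $P$ converge by Theorem \ref{T:4.4}. Thus $J_v=I(\Omega_\infty)=:J(\theta_v)$. Smoothing the vertices one at a time, we obtain
\[
I(\Omega)=\sum_vJ(\theta_v).
\]

It remains to compute one example. Let $\Omega_\theta$ be the lune of angle $\theta$ on the unit sphere. By separation of variables, its Neumann spectrum consists of its Dirichlet spectrum and the simple eigenvalues $j(j+1)$, $j\ge0$. So $\Det'\Delta_N/\Det\Delta_D$ does not depend on $\theta$, while $\vol(\Omega_\theta)=2\theta$. For the hemisphere $P=I=0$, and hence $\cT(\Omega_\theta)=\ln(\pi/\theta)$. By (\ref{E:5.1}) and Theorem \ref{T:4.4},
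\[
2J(\theta)=I(\Omega_\theta)=\ln\frac\pi\theta-2\Big(\frac12\ln\frac\pi\theta+\beta(\theta)\Big)=-2\beta(\theta).
\]
This gives our last theorem.

\begin{theorem}\label{T:5.2}
For every curvilinear polygon $\Omega$ with angles $\theta_v\in(0,2\pi)$,
\[
\Det{}'\Lambda=\vol(\partial\Omega)\exp\Big(-\sum_v\beta(\theta_v)\Big),
\]
where $\beta$ is the function in (\ref{E:1.4}).
\end{theorem}

The perimeter is determined by the Steklov spectrum, since $v_0=\vol(\partial\Omega)/\pi$ by Lemma \ref{L:4.1} and the example of the disc. As $\beta(\theta)>0$ for $\theta\neq\pi$, we obtain the following consequence.

\begin{corollary}\label{C:5.3}
The sum $\sum_v\beta(\theta_v)$ is a Steklov spectral invariant of curvilinear polygons. A curvilinear polygon with at least one angle different from $\pi$ is not Steklov isospectral to any compact simply connected surface with smooth boundary.
\end{corollary}

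\noindent
{\it Remark} : For a rectangle, Theorem \ref{T:5.2} gives
\[
\Det{}'\Lambda/\vol(\partial\Omega)=e^{-4\beta(\pi/2)}=0.62307\ldots.
\]
The Steklov eigenvalues of the square are listed in Section 3 of \cite{GP}, and they approach an arithmetic progression exponentially fast. Their regularized product, evaluated numerically, gives the same five digits.

\begin{thebibliography}{DGMRV}

\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, \emph{Mayer-Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. \textbf{107} (1992), 34--65.

\bibitem{Ca} G. Carron, \emph{D\'eterminant relatif et la fonction Xi}, Amer. J. Math. \textbf{124} (2002), 307--352.

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{Da} E. B. Davies, \emph{Sharp boundary estimates for elliptic operators}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 165--178.

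\bibitem{DGMRV} E. B. Dryden, C. Gordon, J. Moreno, J. Rowlett and C. Villegas-Blas, \emph{The Steklov spectrum of convex polygonal domains II: investigating spectral determination}, preprint.

\bibitem{EW} J. Edward and S. Wu, \emph{Determinant of the Neumann operator on smooth Jordan curves}, Proc. Amer. Math. Soc. \textbf{111} (1991), 357--363.

\bibitem{Fo} R. Forman, \emph{Functional determinants and geometry}, Invent. Math. \textbf{88} (1987), 447--493.

\bibitem{GMW} J. Galkowski, M. Malagutti and R. P. T. Wang, \emph{Scattering for the Dirichlet-to-Neumann map and the Steklov spectrum}, arXiv:2610.34588.

\bibitem{GLPS} A. Girouard, J. Lagac\'e, I. Polterovich and A. Savo, \emph{The Steklov spectrum of cuboids}, Mathematika \textbf{65} (2019), 272--310.

\bibitem{GP} A. Girouard and I. Polterovich, \emph{Spectral geometry of the Steklov problem}, J. Spectr. Theory \textbf{7} (2017), 321--359.

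\bibitem{GG} C. Guillarmou and L. Guillop\'e, \emph{The determinant of the Dirichlet-to-Neumann map for surfaces with boundary}, Int. Math. Res. Not. (2007), Art. ID rnm099.

\bibitem{Iv} V. Ivrii, \emph{Spectral asymptotics for Dirichlet to Neumann operator in the domains with edges}, arXiv:1802.07524.

\bibitem{Kac} M. Kac, \emph{Toeplitz matrices, translation kernels and a related problem in probability theory}, Duke Math. J. \textbf{21} (1954), 501--509.

\bibitem{Kal} V. Kalvin, \emph{Determinants of Dirichlet and Neumann Laplacians on constant curvature surfaces with geodesic polygonal boundary}, arXiv:2610.35383.

\bibitem{KL} K. Kirsten and Y. Lee, \emph{The BFK-gluing formula and the curvature tensors on a $2$-dimensional compact hypersurface}, arXiv:1912.11433.

\bibitem{LPPS} M. Levitin, L. Parnovski, I. Polterovich and D. A. Sher, \emph{Sloshing, Steklov and corners: asymptotics of Steklov eigenvalues for curvilinear polygons}, Proc. London Math. Soc. \textbf{125} (2022), 359--487.

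\bibitem{LS} S. Looi and D. Sher, \emph{The heat trace for domains with curved corners}, arXiv:2512.04422.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{NRS} M. Nursultanov, J. Rowlett and D. A. Sher, \emph{The heat kernel on curvilinear polygonal domains in surfaces}, arXiv:1905.00259.

\bibitem{PS} I. Polterovich and D. A. Sher, \emph{Heat invariants of the Steklov problem}, J. Geom. Anal. \textbf{25} (2015), 924--950.

\bibitem{RS} D. B. Ray and I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. \textbf{7} (1971), 145--210.

\bibitem{Sp} R. Speciel, \emph{A deformation approach to the BFK formula}, arXiv:2504.12509.

\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
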